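\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bPhi}{\bar\Phi}

\begin{document}
\begin{frontmatter}

\title{How modular is a random network?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A clustering of a network is significant only if it scores better than the clusterings that arise by chance. From a spin glass calculation, Reichardt and Bornholdt predicted that the maximum modularity of a random graph with $N$ nodes and link probability $p$ is $0.97\sqrt{(1-p)/(Np)}$. The best published bounds leave the constant between $0.763$ and $2.43$. We prove that it lies between $0.96$ and $0.98$ whenever $Np(1-p)$ is large. The upper bound makes no assumption on the number or the sizes of the communities. The lower bound is reached with four communities of equal size. It follows that a planted structure is detected, and partly recovered, as soon as its modularity exceeds the upper bound. For networks with many groups this happens below the Kesten--Stigum threshold.
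\end{abstract}
\end{frontmatter}

\section{Introduction}

Dividing a network into communities is a routine step in the analysis of biological, social and technological data, and the most common way to do it is to maximize the modularity $Q$ of Newman and Girvan \cite{NG}. The optimization returns a partition with positive modularity even when the links were placed at random. To judge a measured value one therefore needs the value $Q^*$ that chance alone produces.

For the Erd\H{o}s--R\'enyi (ER) graph with $N$ nodes and link probability $p$, a precise prediction has been available since 2006 \cite{RB}. Its order of magnitude has been proved, but its constant has been confirmed only to within a factor of about three. This article determines the constant to about one percent. We write whp for ``with probability tending to one as $N\to\infty$''.

\medskip\noindent
{\bf Main result.} {\it There is a constant $\Delta_0$ such that, for every $p=p(N)$ with $Np(1-p)\ge\Delta_0$, the maximum modularity of the ER graph satisfies whp
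\begin{equation}
0.96\sqrt{\frac{1-p}{Np}}\;<\;Q^*\;<\;0.98\sqrt{\frac{1-p}{Np}}.
\label{main}
\end{equation}
The lower bound is exceeded by a partition into four groups whose sizes differ by at most one.}

\medskip\noindent
This covers sparse graphs of large constant degree as well as dense graphs. The numerical steps of the proof are evaluations of elementary functions and of the normal distribution function at stated points.

\section{What is known about the modularity of random networks?}

Let $A$ be the adjacency matrix, $k_i$ the degrees and $M$ the number of links. An assignment $\sigma$ of group indices to the nodes has modularity
\begin{equation}
Q(\sigma)=\frac1{2M}\sum_{i,j}\Big(A_{ij}-\frac{k_ik_j}{2M}\Big)\delta(\sigma_i,\sigma_j),
\end{equation}
and $Q^*$ is the maximum over all assignments, with any number of groups.

Guimer\`a, Sales-Pardo and Amaral \cite{GSA} observed that $Q^*$ can be large in random graphs. Reichardt and Bornholdt \cite{RB} identified $-MQ$ with the energy of a Potts glass. They argued that the optimal groups have equal sizes and inserted the replica estimates of Kanter and Sompolinsky \cite{KS}. The best value, at five groups, gave the constant $0.97$. Neither step was proved.

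McDiarmid and Skerman \cite{MS} proved that $Q^*$ has order $(Np)^{-1/2}$ for $1/N\le p\le0.99$. Rybarczyk and Sulkowska \cite{RS} obtained the best explicit constants for $p\to0$. Their upper constant is $2.91$, and $2.43$ if $Np\to\infty$. Their lower constant, for large degree, is $0.763$ and comes from the minimum bisection theorem of Dembo, Montanari and Sen \cite{DMS}. Reference \cite{Survey} reviews the subject.

The comparison of cut problems with Gaussian spin glasses was made rigorous in \cite{DMS,Sen,JKS}, and Panchenko \cite{Pan} proved a variational formula for the free energy of the Potts glass. That formula is an optimization over matrix-valued paths at a fixed number of groups, and it does not by itself supply a number.

We borrow several ideas. Section~\ref{sec:glass} adapts the comparison just mentioned. The upper bound starts from a zero-temperature form of Guerra's bound \cite{Guerra} with one step of replica symmetry breaking. The lower bound follows the incremental constructions of Subag \cite{Subag}, Montanari \cite{Mon}, and El Alaoui, Montanari and Sellke \cite{AMS}. What we add is a way to bound all profiles of group sizes at once, and a four-state construction whose energy can be estimated almost exactly.

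\section{A centred spin glass for the modularity}\label{sec:glass}

Let $\alpha_a$ be the fraction of nodes in group $a$, and let $e_a$ be the standard basis vectors. We give node $i$ the centred spin $v_i=e_{\sigma_i}-\alpha$. For a symmetric matrix $W$ define
\begin{equation}
X_W(\sigma)=\frac1{\sqrt N}\sum_{i,j}W_{ij}\langle v_i,v_j\rangle .
\end{equation}
Put $\Delta=Np(1-p)$ and $\bar A=(A-\E A)/\sqrt{p(1-p)}$.

Let $u_a$ be the indicator vector of group $a$ minus the constant vector $\alpha_a\mathbf 1$. Then $u_a\perp\mathbf 1$ and $\sum_a|u_a|^2\le N$. The matrix $A-kk^T/2M$ annihilates $\mathbf 1$, and $\E k$ is a constant vector, so
\begin{equation}
2MQ(\sigma)=\sqrt\Delta\,X_{\bar A}(\sigma)+\sum_au_a^T(\E A)u_a-\sum_a\frac{\langle u_a,k-\E k\rangle^2}{2M}.
\label{identity}
\end{equation}
In the ER graph $u_a^T(\E A)u_a=-p|u_a|^2$. The variable $|k-\E k|^2$ has mean at most $N\Delta$ and variance $O(N\Delta^2)$. Thus whp $|k-\E k|^2\le2N\Delta$ and $2M=(1+o(1))N^2p$. The last two terms of (\ref{identity}) then add up to a number in $[-3N,0]$, and for all $\sigma$ simultaneously
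\begin{equation}
Q(\sigma)=(1+o(1))\sqrt{\frac{1-p}{Np}}\left(\frac{X_{\bar A}(\sigma)}N+O(\Delta^{-1/2})\right).
\label{QX}
\end{equation}

The number of groups can be bounded by the argument of Dinh and Thai \cite{DT}. We have $X_W=N^{-1/2}\sum_{i,j}\tilde W_{ij}\delta(\sigma_i,\sigma_j)$, where $\tilde W$ is $W$ projected on both sides onto $\mathbf 1^\perp$. The entries of $\tilde W$ sum to zero. Sending each group independently to one of $q$ random classes therefore multiplies $X_W$ by $1-1/q$ on average, and
\begin{equation}
\max_\sigma X_W(\sigma)\le\frac q{q-1}\max_{\sigma\in\{1,\dots,q\}^N}X_W(\sigma).
\label{merge}
\end{equation}

From now on $W$ is a symmetric Gaussian matrix with independent centred entries, of variance $1$ above the diagonal and $2$ on it. Fix $q$ and a set $\mathcal S\subset\{1,\dots,q\}^N$, and let $T(W)=\max_{\mathcal S}X_W/N$. We compare $T(\bar A)$ with $T(W)$ by Lindeberg's method \cite{Chat}. All that is used about $\bar A$ is that its entries above the diagonal are independent and centred, with variances $1+O(\Delta^{-1/2})$ and third absolute moments $O(\sqrt{N/\Delta})$.

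The function $(\beta N)^{-1}\ln\sum_{\mathcal S}e^{\beta X_W}$ is within $(\ln q)/\beta$ of $T$. Since $|\langle v_i,v_j\rangle|\le2$, its second and third derivatives in one entry are $O(\beta N^{-2})$ and $O(\beta^2N^{-5/2})$. Exchanging the entries one at a time changes its mean by $O((\beta+\beta^2)\Delta^{-1/2})$ in total, and the diagonal contributes $O(N^{-1/2})$. The Efron--Stein inequality gives $T$ variance $O(1/N)$ in both models. With $\beta=\Delta^{1/6}$ we conclude that whp
\begin{equation}
|T(\bar A)-\E\,T(W)|\le C_q\,\Delta^{-1/6},
\label{univ}
\end{equation}
where $C_q$ does not depend on $N$, $p$ or $\mathcal S$. It remains to bound the Gaussian ground state from both sides.

\section{An upper bound for communities of any number and size}\label{sec:upper}

Fix the fractions $\alpha$, discarding empty groups, and let $c(\alpha)$ be $\E\max X_W/N$ over the assignments with these fractions. Write
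\[
S_j=\sum_a\alpha_a^j,\qquad \Sigma=\mathrm{diag}(\alpha)-\alpha\alpha^T,\qquad \|\Sigma\|^2=S_2-2S_3+S_2^2,
\]
with the Frobenius norm. The covariance of $X_W(\sigma)$ and $X_W(\sigma')$ is $2N\|R\|^2$, where $R=N^{-1}\sum_iv_i{v_i'}^T$. For $\sigma'=\sigma$ we have $R=\Sigma$.

For $1\le j\le\lceil e^{4N\|\Sigma\|^2}\rceil$ take independent variables $y_j\sim\mathcal N(0,2N\|\Sigma\|^2)$ and $z_{ij}\sim\mathcal N(0,\Sigma)$. Consider the two Gaussian families
\[
X_W(\sigma)+y_j\qquad\mbox{and}\qquad Y(\sigma,j)=2\sum_i\langle z_{ij},v_i\rangle .
\]
The covariance of the first exceeds that of the second by $2N\|R-\delta_{jj'}\Sigma\|^2$, and the variances agree. By Slepian's inequality \cite{Slepian} the first has the smaller expected maximum, which equals $Nc(\alpha)+4N\|\Sigma\|^2+O(\sqrt N)$.

To bound the second, let $\xi_a=4\langle z,e_a-\alpha\rangle$ with $z\sim\mathcal N(0,\Sigma)$, and choose any numbers $\mu_a$. Add $\sum_i\mu_{\sigma_i}=N\sum_a\alpha_a\mu_a$ to $2Y$, maximize over each $\sigma_i$ freely, and bound the maximum over $j$ by the logarithm of the sum of exponentials. Jensen's inequality gives
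\begin{equation}
2c(\alpha)\le\ln\E\max_ae^{\xi_a+\mu_a}-\sum_a\alpha_a\mu_a-4\|\Sigma\|^2+o(1),
\label{guerra}
\end{equation}
uniformly in $\alpha$. We next turn the right side into a sum over the groups.

\medskip\noindent{\it Removing the correlations.}
Let $t_a=4\sqrt{\alpha_a}$ and $\eta_a=t_ag_a$, with independent standard normal $g_a$. For $a\ne b$,
\[
\E(\xi_a-\xi_b)^2=16\big(\alpha_a+\alpha_b-(\alpha_a-\alpha_b)^2\big)\le\E(\eta_a-\eta_b)^2 .
\]
This implies, for any positive weights $h_a$,
\begin{equation}
\E\max_ah_ae^{\xi_a-\E\xi_a^2/2}\le\E\max_ah_ae^{\eta_a-\E\eta_a^2/2}.
\label{kahane}
\end{equation}
The inequality is known in extreme value theory \cite{CS} and follows from Kahane's interpolation \cite{Kahane}. Indeed, replace the maximum by an $\ell^m$ norm $F(u)$. Its second derivatives satisfy $F_{ab}\le0$ for $a\ne b$, and $\sum_bu_bF_{ab}=0$ by homogeneity. Along $\sqrt{1-\theta}\,\xi+\sqrt\theta\,\eta$ the derivative of $\E F$ is therefore
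\[
-\frac14\sum_{a\ne b}\big[\E(\eta_a-\eta_b)^2-\E(\xi_a-\xi_b)^2\big]\,\E[u_au_bF_{ab}]\ge0 .
\]
Letting $m\to\infty$ gives (\ref{kahane}).

Put $\mu_a=\lambda_a+t_a^2/2-\E\xi_a^2/2$. Since $\sum_a\alpha_a\E\xi_a^2=16\|\Sigma\|^2$ and $S_2^2\le S_3$, (\ref{guerra}) and (\ref{kahane}) yield
\begin{equation}
2c(\alpha)\le\ln\E\max_ae^{\lambda_a+t_ag_a}-\sum_a\alpha_a(\lambda_a+4\alpha_a+4\alpha_a^2)+o(1).
\label{indep}
\end{equation}

\medskip\noindent{\it Separating the groups.}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, $\bPhi=1-\Phi$ and $\ell=-\ln\Phi$. The expectation in (\ref{indep}) equals $\int_0^\infty(1-e^{-H(u)})\,du$ with $H(u)=\sum_a\ell((\ln u-\lambda_a)/t_a)$. By concavity, $1-e^{-H}\le1-w+w\ln w+wH$ for every $w\ge0$. We choose
\[
w(u)=0\ \ (u<\tfrac14),\qquad w(u)=\frac u2\ \ (\tfrac14\le u\le1),\qquad w(u)=1-\frac1{2u}\ \ (u>1).
\]
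The terms without $H$ integrate to
\[
C_0=1-\frac{\ln2+3/2}4+\frac{\ln8+3/2}{64}+\sum_{m\ge2}\frac{2^{-m}}{m(m-1)^2}<0.6454 .
\]

For the remaining term we use
\begin{equation}
\ell(y)\le\tilde\ell(y):=\bPhi(y)+10.7\,\bPhi(y+2)\qquad(y\ge-2).
\label{ell}
\end{equation}
To prove it, let $f(y)=\ln(\bPhi(y)/\Phi(y))+2y$. The hazard rate $\varphi/\bPhi$ is convex \cite{Sampford}, so $2-f'=\varphi/\bPhi+\varphi/\Phi$ is even and convex. Hence $f$ is convex for $y\le0$ and concave for $y\ge0$. We have $f(-2)<0=f(0)$, $f(1.35)<0.3681$, $0<f'(1.35)<0.013$ and $f'(1.4)<0$. It follows that $f<0.37$ on $[-2,\infty)$. There
\[
-\ell'(y)=\varphi(y)\big(1+\bPhi(y)/\Phi(y)\big)\le\varphi(y)+e^{2.37}\varphi(y+2),
\]
and integration gives (\ref{ell}).

Let $\Lambda(u)=\int_0^uw$ and $G(t,\lambda)=\E\Lambda(e^{\lambda+tg})$ for a standard normal $g$. If $\lambda\le2t-\ln4$, then (\ref{ell}) bounds the contribution of one group to $\int wH$ by
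\[
\Psi(t,\lambda)=\int w(u)\,\tilde\ell\Big(\frac{\ln u-\lambda}t\Big)du=G(t,\lambda)+10.7\,G(t,\lambda-2t).
\]
The function $G$ has a closed form. With $z=-\lambda/t$ and $z_0=z-(\ln4)/t$,
\begin{align}
G(t,\lambda)={}&\tfrac14e^{2\lambda+2t^2}\big[\bPhi(z_0-2t)-\bPhi(z-2t)\big]-\tfrac1{64}\bPhi(z_0)\nonumber\\
&+e^{\lambda+t^2/2}\,\bPhi(z-t)-\big(\tfrac34+\tfrac\lambda2\big)\bPhi(z)-\tfrac t2\varphi(z).
\label{G}
\end{align}

Set $\kappa=1.7225$. We claim that for every $t\in(0,4]$ there is a $\lambda\le2t-\ln4$ with
\begin{equation}
\Psi(t,\lambda)\le P(t,\lambda):=e\,\alpha\,(\kappa+\lambda+4\alpha+4\alpha^2),\qquad\alpha=t^2/16 .
\label{single}
\end{equation}
Given the claim, we apply $\ln x\le x/e$ in (\ref{indep}) and choose $\lambda_a$ by (\ref{single}). All dependence on the group sizes cancels, and $2c(\alpha)\le\kappa+C_0/e+o(1)$.

\medskip\noindent{\it Proof of the claim.}
For $t\ge2.9$ take $\lambda=1+\ln\alpha-8\alpha$. Since $\Lambda(u)\le u$, we get $\Psi\le e\alpha(1+10.7e^{-2t})<1.04\,e\alpha$. On the other hand $P=e\alpha(\kappa+1+\ln\alpha-4\alpha(1-\alpha))>1.07\,e\alpha$.

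For $0.2\le t\le2.9$ let $\lambda(t)$ interpolate linearly between the rows of Table~\ref{tab}. The function $x\mapsto\Lambda(e^x)$ is convex, so $\Psi(t,\lambda(t))$ is convex between consecutive rows. There $P(t,\lambda(t))$ is a polynomial with
\[
P''=e\Big(\frac{\kappa+\lambda}8+\frac{t\lambda'}4+\frac{3t^2}{16}+\frac{15t^4}{512}\Big).
\]
This is increasing on each interval, because $\lambda'+t+5t^3/16>0$. Let $B>0$ bound it at the right end. Let $h$ be the length of the interval, and let $s_1,s_2>0$ be lower bounds for $P-\Psi$ at its ends. At relative position $x\in[0,1]$,
\[
P-\Psi\ge(1-x)s_1+xs_2-\tfrac12Bh^2x(1-x)\ge\big[(\sqrt{s_1}+\sqrt{s_2})^2-\tfrac12Bh^2\big]x(1-x).
\]
The last two columns of the table show that the bracket is positive on every interval.

\begin{table}
\begin{center}
\begin{tabular}{|c|c||c|c||c|c|c|}
\hline
$t$&$\lambda$&$\Psi\le$&$P\ge$&$B$&$\sqrt{s_1}+\sqrt{s_2}\ge$&$h\sqrt{B/2}\le$\\
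\hline
0.2&$-1.63$&0.00042&0.00069&&&\\
0.3&$-1.58$&0.00223&0.00252&0.20&0.033&0.032\\
0.4&$-1.53$&0.00575&0.00633&0.29&0.041&0.039\\
0.5&$-1.48$&0.01150&0.01299&0.39&0.062&0.045\\
0.7&$-1.40$&0.03222&0.03735&0.57&0.110&0.107\\
0.8&$-1.36$&0.0504&0.0575&0.70&0.155&0.060\\
1.0&$-1.30$&0.1082&0.1169&0.94&0.177&0.138\\
1.3&$-1.43$&0.2076&0.2181&0.81&0.195&0.191\\
1.6&$-1.76$&0.2975&0.3065&0.62&0.197&0.168\\
1.8&$-1.98$&0.3901&0.3944&1.06&0.160&0.146\\
1.9&$-2.09$&0.4502&0.4530&1.34&0.118&0.082\\
2.0&$-2.20$&0.5220&0.5249&1.66&0.106&0.092\\
2.1&$-2.31$&0.6081&0.6135&2.03&0.127&0.101\\
2.2&$-2.42$&0.7118&0.7223&2.46&0.175&0.111\\
2.4&$-2.88$&0.7510&0.7837&1.44&0.283&0.170\\
2.6&$-3.38$&0.7871&0.8573&2.11&0.445&0.206\\
2.9&$-4.35$&0.7121&0.8288&2.66&0.606&0.346\\
\hline
\end{tabular}
\end{center}
\caption{The two sides of (\ref{single}), rounded in the safe direction. The last three columns refer to the interval ending at the given row. For example, (\ref{G}) gives $G(2,-2.2)\approx0.50790$ and $G(2,-6.2)\approx0.00131$.}
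\label{tab}
\end{table}

For $t<0.2$ keep $\lambda=-1.63$. On the support of $w$ we then have $y=(\ln u-\lambda)/t>1.2$. The function $y^2\tilde\ell(y)$ decreases for $y\ge1.2$, because $\bPhi/\varphi$ is decreasing and is below $0.6$ at $1.2$. Hence $\Psi/t^2$ increases with $t$, and the first row gives $\Psi\le0.168\,\alpha$. Since $P\ge e(\kappa-1.63)\alpha>0.25\,\alpha$, the claim is proved.

\medskip
For fixed $q$ there are at most $(N+1)^q$ possible vectors $\alpha$. For each of them the maximum of $X_W$ has sub-Gaussian fluctuations of order $\sqrt N$, so maximizing over $\alpha$ adds only $o(N)$. We arrive at
\begin{equation}
\limsup_{N\to\infty}\frac1N\E\max_{\sigma\in\{1,\dots,q\}^N}X_W(\sigma)\le\frac{\kappa+C_0/e}2<0.97997
\label{upper}
\end{equation}
for every $q$. Take $q=10^5$ in (\ref{merge}) and (\ref{univ}). For large $\Delta_0$ we obtain whp
\begin{equation}
\max_\sigma X_{\bar A}(\sigma)<0.97999\,N,
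\label{noise}
\end{equation}
and (\ref{QX}) gives the upper bound in (\ref{main}).

\section{A lower bound from four equal communities}\label{sec:lower}

For $g\in\mathbb R^4$ let $v(g)=e_a-\frac14\mathbf 1$, where $g_a$ is the largest coordinate. This vector lies in $\mathbf 1^\perp$, which we identify with $\mathbb R^3$, and it depends only on the projection of $g$ onto that space. Let $g,g'$ be standard Gaussian vectors with $\E g_ag_b'=\tau\delta_{ab}$, and put
\[
\rho(\tau)=\tfrac43\,\E\langle v(g),v(g')\rangle,\qquad m_4=\E\langle v(g),g\rangle=\E\max_ag_a .
\]
The function $\rho$ also governs the rounding scheme of Frieze and Jerrum \cite{FJ}. It is strictly increasing by (\ref{rho}) below. With $\psi=\arccos(-1/3)$, the classical value of $m_4$ is $3\psi/\pi^{3/2}>1.0293$.

\medskip\noindent{\it Building the partition.}
Fix an integer $n$. For independent standard Gaussian vectors $z^1,\dots,z^n\in\mathbb R^3$ let $v=v(n^{-1/2}\sum_lz^l)$, and consider the martingale $\E[v\,|\,z^1,\dots,z^l]$. The symmetry group of the tetrahedron acts irreducibly on $\mathbb R^3$, so the covariance matrix at step $l$ is $\frac14\rho(l/n)$ times the identity. Normalizing the increments gives
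\[
v=\sum_{l=1}^nb_lf^l(z^1,\dots,z^l),\qquad b_l=\tfrac12\sqrt{\rho(l/n)-\rho((l-1)/n)},
\]
where the $3n$ components of $f^1,\dots,f^n$ are bounded and orthonormal.

We now generate such variables for every node from the matrix $W$. Start with an $N\times3$ matrix $Z^1$ of fresh standard normal entries. Given $Z^1,\dots,Z^l$, apply $f^l$ row by row to obtain an $N\times3$ matrix $F^l$. Orthonormalize its columns against each other and against $U^1,\dots,U^{l-1}$, completing arbitrarily in degenerate cases, and call the result $U^l$. Let $\Pi_l$ project onto the columns of $U^1,\dots,U^l$, and set
\[
Z^{l+1}=(I-\Pi_l)WU^l+\Pi_l\,\Xi^l
\]
with a fresh standard normal matrix $\Xi^l$.

We use Gaussian conditioning as in \cite{Bolt}. Given $Z^1$, the earlier $\Xi$'s and $WU^1,\dots,WU^{l-1}$, the matrix $U^l$ is determined. The restriction of $W$ to the range of $I-\Pi_{l-1}$ is still a Gaussian matrix of the same ensemble. Hence $Z^{l+1}$ is standard normal and independent of this past, and $(U^l)^TWU^l$ is of order one in probability.

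The rows of $(Z^1,\dots,Z^n)$ are thus independent copies of $(z^1,\dots,z^n)$. By the law of large numbers, $\|U^l-F^l/\sqrt N\|\to0$ and, for $j>l$,
\[
N^{-1/2}\,\mathrm{tr}\,(U^j)^TWU^l=N^{-1/2}\,\mathrm{tr}\,(U^j)^TZ^{l+1}\to\E\langle f^j,z^{l+1}\rangle
\]
in probability. Each row of $V=\sum_lb_lF^l$ is one of the four vectors $e_a-\frac14\mathbf 1$, so $V$ defines a partition. Using $\|W\|_{\rm op}=O(\sqrt N)$ whp, we get
\[
\frac{\mathrm{tr}\,V^TWV}{N^{3/2}}\to2\sum_{l<n}b_l\,\E\langle v,z^{l+1}\rangle=\frac{2m_4}{\sqrt n}\sum_{l<n}b_l\ge m_4\int_0^{1-1/n}\!\sqrt{\rho'(\tau)}\,d\tau .
\]
The last step is the Cauchy--Schwarz inequality on each subinterval.

The groups have sizes $N/4+o(N)$. Moving $o(N)$ nodes to equalize them changes the left side by $o(1)$, again by the bound on $\|W\|_{\rm op}$. Let $\mathcal S$ be the set of partitions into four groups whose sizes differ by at most one. Since $T(W)$ is concentrated, letting $n\to\infty$ gives
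\begin{equation}
\liminf_{N\to\infty}\frac1N\E\max_{\mathcal S}X_W\ge m_4\int_0^1\sqrt{\rho'(\tau)}\,d\tau .
\label{lower}
\end{equation}

\medskip\noindent{\it The derivative of $\rho$.}
We abbreviate
\[
r=\tau/2,\quad c=\sqrt{1-\tau^2},\quad s=\sqrt{1-r^2},\quad\theta=\arcsin\tau,\quad\omega=\arccos r .
\]
Let $x_b=(g_1-g_b)/\sqrt2$ for $b=2,3,4$, and define $x_b'$ from $g'$ in the same way. Then $\rho=(16P_0-1)/3$, where $P_0$ is the probability that all six variables are positive.

By Plackett's formula \cite{Plackett}, the derivative of an orthant probability in one correlation is the density of that pair at the origin, times the conditional orthant probability of the other variables. Three pairs $(x_b,x'_b)$ have correlation $\tau$, and six pairs $(x_a,x'_b)$ with $a\ne b$ have correlation $\tau/2$. Therefore
\begin{equation}
\rho'(\tau)=\frac8\pi\Big(\frac{P_1}c+\frac{P_2}s\Big).
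\label{rho}
\end{equation}
Here $P_1$ and $P_2$ are the probabilities that the other four variables are positive, given $x_2=x_2'=0$ and given $x_2=x_3'=0$, respectively.

In the first case the correlation matrix is the tensor product of two $2\times2$ matrices with off-diagonal entries $1/3$ and $\tau$. Cheng's formula \cite{Cheng}, which can be checked by one more use of Plackett's, gives
\begin{equation}
4\pi^2P_1=\psi^2+\arccos^2(-\tau)-\arccos^2(\tau/3).
\label{P1}
\end{equation}
For the second case we shall prove
\begin{equation}
D(\tau):=4\pi^2P_2/s\ge3.628-0.1\,\tau .
\label{D}
\end{equation}

The variable $x_4-(x_2+x_3)/3$ and its primed copy have variance $2/3$ and correlation $\tau$. They are independent of $x_2,x_3,x_2',x_3'$. Given $x_2=x_3'=0$, the variables $x_3$ and $x_2'$ have variance $3c^2/(4s^2)$ and correlation $-r$. Hence
\[
P_2=\E\big[\Phi_2(\nu a,\nu a';\tau);\ a,a'>0\big],\qquad\nu^2=\frac{c^2}{8s^2},
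\]
where $a,a'$ are standard normal with correlation $-r$, and $\Phi_2$ is the bivariate normal distribution function.

The derivative of $\Phi_2$ in the correlation is the bivariate density. Bounding the exponential in that density by $e^{-u}\ge1-u$, and using $\Phi(x)-\frac12\ge(x-x^3/6)/\sqrt{2\pi}$, we obtain for $x,y\ge0$
\[
\Phi_2(x,y;\tau)\ge\frac{\pi/2+\theta}{2\pi}+\frac{\Phi(x)+\Phi(y)-1}2+\frac{2xy-\tau(x^2+y^2)}{4\pi c}-\frac{xy(x^2+y^2)}{12\pi}.
\]
The quadrant $\{a,a'>0\}$ has probability $\omega/2\pi$. Restricted to it, $aa'$ has expectation $(s-r\omega)/2\pi$ and $a^2$ has expectation $(\omega-rs)/2\pi$. The expectation of $a^3a'$ is at most its value $1/\pi$ for independent variables, because the correlation is nonpositive. The trivariate orthant formula gives
\[
\E\big[\Phi(\nu a)-\tfrac12;\ a,a'>0\big]=\frac{\arcsin\zeta-\arcsin r\zeta}{4\pi}\ge\frac{(1-r)\zeta}{4\pi},
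\]
where $\zeta=\nu/\sqrt{1+\nu^2}=c/\sqrt{9-3\tau^2}$. Collecting the terms and using $c^3\le s^5$, we find $D\ge J(\pi/2+\theta)+cK$ with
\begin{align*}
J&=\frac\omega s=\int_0^{\pi/2}\frac{dx}{1+r\sin x},\\
K&=\frac{\pi(1-r)}{s\sqrt{9-3\tau^2}}+\frac18\int_0^{\pi/2}\frac{\sin x-\tau}{(1+r\sin x)^2}\,dx-\frac1{96}.
\end{align*}
The second integral equals $[1-rJ-\tau(J-r)]/s^2$.

For $0\le y\le1/2$ we have $(1+y)^{-1}\ge1-y+y^2-y^3+\frac23y^4$ and
\[
1-2y+3y^2-4y^3\le(1+y)^{-2}\le1-2y+3y^2-\tfrac{22}9y^3 .
\]
Also $s^{-1}(1-\tau^2/3)^{-1/2}\ge1+\frac7{24}\tau^2+\frac1{12}\tau^4$. Integrating term by term and using $\tau^5\le\tau^4$ gives
\begin{align*}
J\ge J_0&=1.5707-0.5\,\tau+0.1963\,\tau^2-0.0834\,\tau^3+0.0245\,\tau^4,\\
K\ge K_0&=1.1617-0.8182\,\tau+0.4929\,\tau^2-0.2632\,\tau^3+0.069\,\tau^4 .
\end{align*}
Hold $J_0$ and $K_0$ at their values at $\tau$. Then $J_0\theta+K_0(c-1)=\int_0^\tau(J_0-K_0y)(1-y^2)^{-1/2}dy$. Since $0\le K_0\le J_0$, we may replace $(1-y^2)^{-1/2}$ by the smaller $1+y^2/2+3y^4/8$. Thus
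\begin{align*}
D&\ge J_0\Big(\frac\pi2+\tau+\frac{\tau^3}6+\frac{3\tau^5}{40}\Big)+K_0\Big(1-\frac{\tau^2}2-\frac{\tau^4}8-\frac{\tau^6}{16}\Big)\\
&\ge3.628-0.033\tau-0.280\tau^2+0.472\tau^3-0.451\tau^4+0.408\tau^5-0.221\tau^6+0.05\tau^7 .
\end{align*}
In the last line the coefficients are rounded down, and the terms of degree $7$ to $10$ are bounded below by $0.05\tau^7$. With $h=\tau-\frac12$, this polynomial exceeds $3.628-0.1\tau$ by $\tau$ times
\[
0.008-0.0019375h+0.178125h^2-0.0625h^3+0.043h^4-0.071h^5+0.05h^6 ,
\]
which is positive for $|h|\le\frac12$. This proves (\ref{D}).

\medskip\noindent{\it The integral.}
Substitute $\tau=\cos x$ and use $\arccos(\tau/3)\le\pi/2-\tau/3$. Equations (\ref{rho})--(\ref{D}) give
\[
\int_0^1\sqrt{\rho'}\,d\tau\ge\sqrt{\frac2{\pi^3}}\int_0^{\pi/2}\sqrt{E(x)\sin x}\,dx,
\]
\[
E(x)=\psi^2-\frac{\pi^2}4-\frac19+(\pi-x)^2+\frac\pi3\cos x+\frac{\sin^2x}9+3.628\sin x-0.05\sin2x .
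\]
Let $L(x)=3.462-0.398x+0.062x^2-0.076x^3$. We replace $\cos x$, $\sin x$, $\sin^2x$ and $\sin2x$ by their Taylor polynomials of degrees $6$, $7$, $8$ and $9$. Each replacement lowers $E$, and we obtain
\begin{align*}
E-L^2\ge{}&0.0033+0.0005x-0.0002x^2+0.0375x^3-0.0578x^4+0.0263x^5\\
&-0.0023x^6+0.00055x^7-0.000353x^8-0.000071x^9 .
\end{align*}
On $[0,\pi/2]$ the terms of degree $1$ and $2$ have a nonnegative sum, and those of degree at least $6$ sum to at least $-0.0041x^5$. So
\[
E-L^2\ge0.0033+x^3(0.0375-0.0578x+0.0222x^2)>0,
\]
because the quadratic exceeds $-0.0002$ and $x^3<4$.

On the same interval,
\[
\frac{\sin x}x\ge1-\frac{x^2}6+\frac{x^4}{120}-\frac{x^6}{5040}\ge\Big(1-\frac{x^2}{12}+\frac{x^4}{1800}\Big)^2 .
\]
The integrals of $1,x,x^2,x^3$ against $\sqrt x\,(1-x^2/12+x^4/1800)$ over $[0,\pi/2]$ are, to five decimals, $1.19802$, $1.09728$, $1.20847$ and $1.45728$. The integral of $L$ against this weight therefore exceeds $3.6749$, and
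\begin{equation}
m_4\int_0^1\sqrt{\rho'}\,d\tau>1.0293\times0.25397\times3.6749>0.9606 .
\end{equation}
Together with (\ref{lower}), (\ref{univ}) and (\ref{QX}), this gives the lower bound in (\ref{main}) for large $\Delta_0$. The main result is proved.

\section{Limits of community detection}

Reichardt and Bornholdt proposed that a designed community structure can be found when its modularity exceeds that of a random graph \cite{RB}. The upper bound proves this in a quantitative form.

Divide the nodes into $q_0$ planted groups of equal size. Link two nodes independently, with probability $a/N$ inside a group and $b/N$ otherwise, where $a>b$. The mean degree and the signal strength are
\[
d=\frac{a+(q_0-1)b}{q_0},\qquad\chi=\frac{a-b}{q_0\sqrt d}.
\]
The Kesten--Stigum threshold is $\chi=1$ \cite{DKMZ}. We fix $q_0$ and $\chi$, and take $d$ to be a sufficiently large constant. For any assignment $\sigma$, let $\pi_{jl}$ be the fraction of nodes in its group $j$ and in planted group $l$. Its correlation with the planted structure is measured by
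\[
\Omega(\sigma)=q_0\sum_{j,l}\Big(\pi_{jl}-\frac{\alpha_j}{q_0}\Big)^2 .
\]
This tends to zero for an assignment chosen independently of the planted one, and it equals $1-1/q_0$ for the planted assignment itself.

Put $p=d/N$. All nodes have the same expected degree, so (\ref{identity}) still holds. Its middle term is now at most $N\sqrt d\,\chi\,\Omega(\sigma)$. The matrix $\bar A$ satisfies the moment conditions used for (\ref{univ}), so (\ref{noise}) holds as well. Hence whp, for all $\sigma$ simultaneously,
\[
\sqrt d\,Q(\sigma)\le\chi\,\Omega(\sigma)+0.97999+o(1).
\]
By the law of large numbers the planted assignment has $\sqrt d\,Q\to\chi(1-1/q_0)$. Every assignment that scores at least as well, and in particular every maximizer of the modularity, therefore satisfies whp
\begin{equation}
\Omega(\sigma)\ge1-\frac1{q_0}-\frac{0.98}\chi .
\label{recover}
\end{equation}

Suppose that the planted modularity $\chi(1-1/q_0)/\sqrt d$ exceeds $0.98/\sqrt d$. Then comparing $Q^*$ with $0.98/\sqrt d$ distinguishes the network from an ER graph whp. By (\ref{recover}), every optimal partition is also correlated with the planted one.

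For $q_0\ge51$ we have $0.98/(1-1/q_0)<1$, so both statements hold strictly below the Kesten--Stigum threshold. Banks, Moore, Neeman and Netrapalli \cite{BMNN} showed that exhaustive search tuned to the model crosses this threshold for assortative networks with $q_0\ge11$. Equation (\ref{recover}) shows that the ordinary modularity, which is given neither $q_0$ nor the link probabilities, crosses it too. Our argument needs an upper constant below $1$, so the earlier bounds would not suffice. It concerns the exact maximum and does not provide a fast algorithm.

\section{Conclusion}

The maximum modularity of an ER graph with large $Np(1-p)$ is $(0.97\pm0.01)\sqrt{(1-p)/(Np)}$. This confirms the prediction of Reichardt and Bornholdt to about one percent, without the replica method and without assuming equal community sizes. Four equal communities come within about two percent of the optimum. A planted structure whose modularity exceeds the upper bound is detected and partly recovered by modularity maximization, in some cases below the Kesten--Stigum threshold.

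Our bounds do not decide whether four groups, five groups or some unequal division is best, and they do not show that weaker planted structures must be missed. We have also not estimated $\Delta_0$, so the result makes no claim about networks of small degree.

\end{document}
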